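\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ai}{\sqrt{-1}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\MD}{\mathcal{M}^{\mathrm{Don}}}
\newcommand{\MNA}{\mathcal{M}^{\mathrm{NA}}}
\newcommand{\hr}{h_{\mathrm{ref}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title[Complete flags and Donaldson's functional]
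{Complete flags and the slope of Donaldson's functional on Fubini--Study metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short computation of Donaldson's functional, up to a bounded error,
along one-parameter subgroups of Fubini--Study metrics on a holomorphic vector
bundle. A complete flag reduces the problem to the Dirichlet energy of explicit
scalar functions. The slope formula of Hashimoto and Keller turns out to be
false in its published generality: a nonnegative term, carried by divisors, is
missing. We compute this term and show that their formula holds exactly when
the filtration generated by the sections is saturated in codimension one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsubsection*{Overview}
Let $\cE$ be a holomorphic vector bundle on a polarised smooth complex
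projective variety $(X,L)$, and suppose that $\cE(k)=\cE\otimes L^k$ is globally
generated. A one-parameter subgroup $\sigma$ of
$\mathrm{SL}(H^0(\cE(k))^\vee)$ determines a ray $\{h_{\sigma_t}\}_{t\ge0}$ of
Fubini--Study metrics on $\cE$. Its weight spaces generate a filtration
$\{\cE_{\le q}\}$ of $\cE$, whose saturation we denote by $\{\cE'_{\le q}\}$.
The main theorem of Hashimoto and Keller \cite{HK} asserts that, for integral
weights, Donaldson's functional satisfies
\begin{equation}\label{A}
\lim_{t\to+\infty}\frac{\MD(h_{\sigma_t},\hr)}{t}
=\MNA(\sigma):=2\sum_{q\in\mathbb Z}\rk(\cE'_{\le q})
\bigl(\mu(\cE)-\mu(\cE'_{\le q})\bigr). \tag{A}
\end{equation}
In its precise form \cite[Theorems 7.2 and 7.3]{HK} it allows rational weights,
bounds the difference $\MD(h_{\sigma_t},\hr)-\MNA(\sigma)t$ on both sides, and
makes the lower bound independent of $\sigma$.

\emph{These statements cannot be proved as they stand, because they are false.}
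For the trivial line bundle on $\mathbb P^1$, with $k=1$ and weights $\pm1$, an
elementary integral gives
\[
\MD(h_{\sigma_t},h_{\sigma_0})=2t\coth(2t)-1,
\]
whereas the right-hand side of \eqref{A} vanishes for every saturated filtration
of a line bundle (Example \ref{ex1}). The independence of $\sigma$ in the lower
bound fails for a separate reason (Example \ref{ex2}). The purpose of this paper
is to give a simple proof of the correct statement.

\begin{theorem*}
Let $\sigma_t=e^{t\zeta}$, where $\zeta$ is Hermitian with arbitrary real
eigenvalues. Then
\begin{equation}\label{B}
\bigl|\MD(h_{\sigma_t},\hr)-\bigl(\MNA(\sigma)+\delta(\sigma)\bigr)t\bigr|\le C
\qquad\text{for all }t\ge0, \tag{B}
\end{equation}
where $\delta(\sigma)\ge0$ is an explicit finite sum over prime divisors of $X$.
The same constant $C$ serves for all $\zeta$ that are diagonal in a given basis.
Moreover, $\delta(\sigma)=0$ if and only if $\cE_{\le q}=\cE'_{\le q}$ outside a
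subset of codimension at least two, for every $q$.
\end{theorem*}

Both terms of the slope are given in Definition \ref{defna}. The theorem
establishes \eqref{A}, with a bounded error, in every case in which \eqref{A} is
true, and it gives the slope in all the other cases. The lower bound by
$\MNA(\sigma)t-C$ survives for every $\sigma$, with a constant depending on the
eigenbasis. So does the formula for the two-step filtrations which are used in
\cite{HK} to deduce stability from the existence of a Hermitian--Einstein metric.

The proof has three steps. We first refine $\{\cE'_{\le q}\}$ to a complete flag;
the Cauchy--Binet formula then gives the metrics on its graded line bundles
explicitly. Next we write $\MD$ as the sum of the functionals of these line
bundles and the squared norm of a second fundamental form. The latter is
bounded, since Fubini--Study metrics on $\cE(k)$ have semipositive curvature.
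Finally, the functional of a line bundle is a linear term plus a Dirichlet
energy. The linear terms add up to $\MNA$, and the energies add up to $\delta$.

\subsubsection*{Comparison to other works}
The problem, the functional $\MNA$ and the two-step filtrations are due to
\cite{HK}; see also the account in \cite{HK3}. We know of no other proof of
\eqref{A} and of no earlier correction. The argument of \cite{HK} renormalises
$h_{\sigma_t}$, passes to a degenerate limit, and controls the degeneration in
separate steps for subbundles, saturated subsheaves and general subsheaves, using
repeated blowups and geodesic convexity. Here all metrics are smooth, no limit
metric is formed, and there is no division into cases. Apart from textbook facts
on curvature and coherent sheaves, we need only Hironaka's theorem, applied at the
outset. No result of \cite{HK} is used.

The decomposition of $\MD$ along a filtration (Proposition \ref{flag}) is not
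new. It goes back to Bott--Chern \cite{BC} and Donaldson \cite{Don}, and Jacob
\cite{Jac2} uses it for filtrations by subsheaves. Takhtajan \cite{Tak} computes
Bott--Chern forms by the Cholesky decomposition, which is also behind the proof
included below. Passing to a resolution with a degenerate K\"ahler form follows
Jacob \cite{Jac1} and Sibley \cite{Sib}. Jonsson, McCleerey and Shivaprasad
\cite{JMS} obtain a slope of the form $\MNA$ along geodesic rays built from
saturated filtrations; these are different rays, and no term $\delta$ occurs for
them. Proposition \ref{dir} is an elementary relative of the slope formulae for
Deligne pairings in \cite{PRS,BHJ}, and piecewise linear asymptotics on a torus
are familiar from Paul's work on the Mabuchi energy \cite{Paul}. What we add is
the reduction to rank one by a complete flag adapted to $\sigma$, and the term
$\delta$ that it reveals.

\subsubsection*{Organisation of the paper}
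Section \ref{sbg} fixes conventions. Section \ref{sflag} constructs the flag,
and Section \ref{sest} contains the estimates. Section \ref{sna} studies the two
terms of the slope. The theorem and its consequences are collected in Section
\ref{smain}. Section \ref{sex} gives the counterexamples.

\subsection*{Notation}
We write $n=\dim X$ and $r=\rk\cE$, and fix a Hermitian metric on $L$ whose
curvature form $\omega\in c_1(L)$ is K\"ahler. We put
$\Omega=\omega^{n-1}/(n-1)!$ and $dv=\omega^n/\int_X\omega^n$. Thus
$\deg\cF=\int_Xc_1(\det\cF)\wedge\Omega$ and $\mu(\cF)=\deg\cF/\rk\cF$; we
abbreviate $\mu(\cE)$ to $\mu$. The symbol $F_h$ denotes $\ai/2\pi$ times the
Chern curvature of $h$. Sheaves are written in calligraphic letters and the
corresponding bundles in block letters.

\section{Background}\label{sbg}

\subsection{Donaldson's functional}
The functional $\MD(h,\hr)$ vanishes at $h=\hr$, and its derivative along any
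smooth path of metrics is
\begin{equation}\label{var}
\int_X\tr(h^{-1}\dot h\,F_h)\wedge\Omega-\mu\int_X\tr(h^{-1}\dot h)\,dv ;
\end{equation}
see \cite{Don} or \cite[Section 6.3]{Kob}. In particular, changing $\hr$ changes
$\MD$ by a constant. Tensoring with $L^k$ adds $k\omega$ to $F_h$ and $k\deg L$
to every slope. Since $\omega\wedge\Omega=(\deg L)\,dv$, this affects neither
\eqref{var} nor $\MNA$. \emph{In Sections \ref{sbg}--\ref{sna} we therefore write
$\cE$ for $\cE(k)$}, so that $\cE$ is generated by $V=H^0(\cE)$.

\subsection{Fubini--Study metrics and filtrations}
A positive Hermitian form on $V$ induces a quotient metric on $E$ through the
surjection $V\otimes\cO_X\to\cE$, called its Fubini--Study metric. Curvature
increases in quotients \cite[Section 1.6]{Kob} and $V\otimes\cO_X$ is flat, so
every such metric satisfies
\begin{equation}\label{pos}
F_h\wedge\Omega\ge0 .
\end{equation}

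Fix a basis $s_1,\dots,s_N$ of $V$. For real numbers
$\lambda=(\lambda_1\le\dots\le\lambda_N)$, let $h_\lambda$ be the Fubini--Study
metric of the form for which the sections $e^{-\lambda_i}s_i$ are orthonormal.
The metric $h_0$ corresponds to $\lambda=0$. For $q\in\mathbb R$, let
$\cE_{\le q}\subset\cE$ be generated by the $s_i$ with $\lambda_i\le q$, and let
$\cE'_{\le q}$ be its saturation. From now on \emph{$O(1)$ denotes a quantity
bounded independently of $\lambda$}; the bound may depend on the basis.

To recover the setting of \cite{HK}, let $\zeta$ be a Hermitian endomorphism of
$V^\vee$. Take $(s_i)$ dual to an orthonormal eigenbasis, with eigenvalues
$-\lambda_i$ (these are the $w_i$ of \cite{HK}). Then $\sigma_t=e^{t\zeta}$ gives
the ray $h_{\sigma_t}=h_{t\lambda}$ and the filtration just described. We shall
not need $\zeta$ to be trace-free.

\section{Fubini--Study metrics along a complete flag}\label{sflag}

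\subsection{The flag}
Let $i_1<\dots<i_r$ be the indices $i$ for which $s_i$ is not a linear
combination of $s_1,\dots,s_{i-1}$ over the function field of $X$. Let $\cS_j$ be
the saturation of the subsheaf generated by $s_{i_1},\dots,s_{i_j}$. The flag
$0=\cS_0\subset\dots\subset\cS_r=\cE$ does not depend on $\lambda$, and
$\rk\cS_j=j$. Setting $\gamma_j=\lambda_{i_j}$, we have
\begin{equation}\label{refine}
\cE'_{\le q}=\cS_{r(q)},\qquad r(q):=\#\{j:\gamma_j\le q\}.
\end{equation}

The sheaves $\cE/\cS_j$ are torsion-free, hence locally free on an open set
$X^\circ$ whose complement has codimension at least two. The flag is thus a
rational section of the flag bundle of $E$. By Hironaka's theorem \cite{Hir}, a
rational map between projective varieties becomes a morphism on a smooth
projective birational model, and further blowups turn any given divisor into one
with simple normal crossing support. We obtain a birational morphism
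$\pi:Y\to X$, with $Y$ smooth and projective, on which the flag extends to a flag
of subbundles $S_j\subset\pi^*E$. We omit $\pi^*$ from the notation; the
integrals in \eqref{var} may be computed on $Y$.

For $0\le j\le r$ and $I\subset\{1,\dots,N\}$ with $|I|=r-j$, let
\[
p_{j,I}\in H^0\bigl(Y,\det(E/S_j)\bigr)
\]
be the image of $\bigwedge_{i\in I}s_i$; in particular $p_{r,\emptyset}=1$. We
discard the sections that vanish identically. For each $j$ the remaining ones
have no common zero. We choose $Y$ so that the zeros of all of them lie in one
simple normal crossing divisor $Z$.

After shrinking $X^\circ$ by a set of codimension at least two, $\pi$ is an
isomorphism over $X^\circ$. For a prime divisor $D\subset Y$, the number
$\deg D:=\int_D\Omega$ is positive if $D$ is the strict transform of a divisor of
$X$, and zero if $D$ is exceptional. Since $\det S_j$ and $\pi^*\det\cS_j$ differ
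by exceptional divisors, $\int_Yc_1(S_j)\wedge\Omega=\deg\cS_j$.

\subsection{The metrics on the graded pieces}
Let $I=\{m_{j+1}<\dots<m_r\}$ with $p_{j,I}\ne0$. Then $m_l\ge i_l$ for each $l$.
Indeed, the $l-j$ sections $s_{m_{j+1}},\dots,s_{m_l}$ are generically
independent modulo $\cS_j$, so they cannot all lie in $\cS_{l-1}$. Hence
\begin{equation}\label{defa}
a_{j,I}:=\sum_{l>j}(\lambda_{m_l}-\gamma_l)
\end{equation}
is a sum of nonnegative terms. It vanishes for $I_j:=\{i_{j+1},\dots,i_r\}$, and
$p_{j,I_j}\neq0$. Define smooth functions on $Y$ by
\[
u_j=\log\sum_Ie^{-2a_{j,I}}|p_{j,I}|^2_{h_0}.
\]

\begin{lem}\label{cb}
The metrics induced by $h_\lambda$ and $h_0$ on the line bundle $S_j/S_{j-1}$
have ratio $e^{\phi_j}$, where
\[
\phi_j=2\gamma_j+u_j-u_{j-1}.
\]
Moreover $\log|p_{j,I_j}|^2_{h_0}\le u_j\le0$, so $u_j$ is bounded in $L^1(Y)$
independently of $\lambda$.
\end{lem}

\begin{proof}
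The metric induced by $h_\lambda$ on $E/S_j$ is again a quotient metric from $V$.
In an orthonormal frame of $E/S_j$, the matrix $Q$ with columns
$e^{-\lambda_i}s_i$ therefore satisfies $QQ^*=\mathrm{Id}$. The Cauchy--Binet
formula gives
\[
\sum_I\exp\Bigl(-2\sum_{i\in I}\lambda_i\Bigr)|p_{j,I}|^2_{h_\lambda}=1 .
\]
So the logarithm of $h_\lambda/h_0$ on $\det(E/S_j)$ is
$2\sum_{l>j}\gamma_l-u_j$. The formula for $\phi_j$ follows from the isometry
$\det(E/S_{j-1})\cong(S_j/S_{j-1})\otimes\det(E/S_j)$. The bounds on $u_j$ follow
from $a_{j,I}\ge0$, $a_{j,I_j}=0$ and $\sum_I|p_{j,I}|^2_{h_0}=1$.
\end{proof}

\section{Estimates for Donaldson's functional}\label{sest}

For a smooth real function $\phi$ on $Y$, put
\[
\cD(\phi)=\frac{\ai}{4\pi}\int_Y\partial\phi\wedge\db\phi\wedge\Omega .
\]

\subsection{Reduction to line bundles}
A metric $h$ splits the flag orthogonally, and so identifies $E$ smoothly with
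$\bigoplus_jS_j/S_{j-1}$. Let $\nabla=\nabla'+\nabla''$ be the direct sum of the
Chern connections of these line bundles. Then $\db_E=\nabla''+\beta$, where
$\beta$ is a strictly upper triangular matrix of $(0,1)$-forms. Set
\[
B(h)=\frac{\ai}{2\pi}\int_Y\tr(\beta^*\wedge\beta)\wedge\Omega .
\]
Each entry $\beta_{ab}$ makes a nonnegative contribution to $B(h)$. Let
$\theta_j$ be the curvature form of the metric induced by $h_0$ on
$S_j/S_{j-1}$, and put $\eta_j=\theta_j\wedge\Omega-\mu\,dv$.

\begin{prop}\label{flag}
Let $h$ be a metric on $E$, and let $e^{\phi_j}$ be the ratio of the metrics
induced by $h$ and $h_0$ on $S_j/S_{j-1}$. Then
\begin{equation}\label{dec}
\MD(h,h_0)=\sum_{j=1}^r\Bigl(\int_Y\phi_j\,\eta_j+\cD(\phi_j)\Bigr)+B(h)-B(h_0).
\end{equation}
If $h$ is a Fubini--Study metric, then
$0\le B(h)\le\sum_{j=1}^{r-1}(\deg\cE-\deg\cS_j)$.
\end{prop}

\begin{proof}
The Chern connection of $h$ is $\nabla+\beta-\beta^*$, so
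$F_h-F_\nabla=\frac{\ai}{2\pi}(\nabla'\beta-\db_E\beta^*)$. If $\xi$ is a smooth
upper triangular endomorphism, then $\tr(\xi\,\nabla'\beta)=0$, and Stokes'
theorem gives
\begin{equation}\label{key}
\int_Y\tr\bigl(\xi(F_h-F_\nabla)\bigr)\wedge\Omega
=-\frac{\ai}{2\pi}\int_Y\tr(\beta^*\wedge\db_E\xi)\wedge\Omega .
\end{equation}

Write a path of metrics through $h$ as $h(A_s\cdot,A_s\cdot)$, where $A_s$ is
upper triangular with positive diagonal and $A_0=\mathrm{Id}$. Let $\xi=\dot A_0$,
so that $h^{-1}\dot h=\xi+\xi^*$ and $\dot\phi_j=2\xi_{jj}$. The map $A_s$ is a
flag-preserving isometry onto $(E,h)$, and it carries $\db_E$ to
$\db_E-(\db_EA_s)A_s^{-1}$. After this identification the metric is fixed, and
$\dot\beta$ is the strictly upper triangular part of $-\db_E\xi$. As $\beta^*$ is
strictly lower triangular, $\dot B$ is twice the real part of the right-hand side
of \eqref{key}. The diagonal entries of $F_\nabla$ are
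$\theta_j-\frac{\ai}{2\pi}\partial\db\phi_j$, so we obtain
\[
\int_Y\tr(h^{-1}\dot h\,F_h)\wedge\Omega
=\dot B+\sum_j\int_Y\dot\phi_j
\Bigl(\theta_j-\frac{\ai}{2\pi}\partial\db\phi_j\Bigr)\wedge\Omega .
\]
Together with $\tr(h^{-1}\dot h)=\sum_j\dot\phi_j$, this shows that the two sides
of \eqref{dec} have the same derivative. Both vanish at $h_0$.

Now take for $\xi$ the orthogonal projection $P$ onto $S_j$. Since
$-\db_EP=P\beta(1-P)$, the right-hand side of \eqref{key} is the contribution to
$B(h)$ of the entries $\beta_{ab}$ with $a\le j<b$. The left-hand side is
$\int_Y\tr(PF_h)\wedge\Omega-\deg\cS_j$, which is at most $\deg\cE-\deg\cS_j$ by
\eqref{pos}. Summing over $1\le j<r$ counts every entry at least once.
\end{proof}

\subsection{The Dirichlet energies}
For a prime divisor $D\subset Y$ and $y\ge0$, define
\begin{equation}\label{defg}
g_{j,D}(y)=\min_I\bigl(a_{j,I}+y\ord_Dp_{j,I}\bigr).
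\end{equation}
This function is piecewise linear and vanishes at $0$. It is eventually constant,
because some $p_{j,I}$ does not vanish along $D$. It is identically zero if $j=r$
or $D\not\subset Z$.

\begin{prop}\label{dir}
For $1\le j\le r$ we have
\[
\cD(u_j-u_{j-1})=\sum_D\deg D\int_0^\infty(g_{j,D}'-g_{j-1,D}')^2\,dy+O(1).
\]
\end{prop}

\begin{proof}
We drop the index $j$, and mark the objects of index $j-1$ with a tilde. Cover
$Y$ by finitely many unit polydiscs, with coordinates defined near their
closures, in each of which $Z\subset\{z_1\cdots z_n=0\}$. Let $\chi$ be a member
of a subordinate partition of unity. In its chart,
$|p_I|^2_{h_0}=e^{b_I}\prod_l|z_l|^{2\nu_{Il}}$ with $b_I$ smooth up to the
boundary. The numbers $\rho_I=e^{-2a_I-u}|p_I|^2_{h_0}$ are nonnegative with sum
$1$, and
\[
\partial u=\sum_lM_l\frac{dz_l}{z_l}+\sum_I\rho_I\,\partial b_I,
\qquad M_l:=\sum_I\rho_I\nu_{Il}.
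\]
The functions $M_l$ and the last sum in $\partial u$ are bounded independently of
$\lambda$.

Expand $\partial(u-\tilde u)\wedge\db(u-\tilde u)\wedge\chi\Omega$. Since
$|z_l|^{-1}$ and $|z_lz_{l'}|^{-1}$ are integrable for $l\ne l'$, everything
contributes $O(1)$ except the terms
$(M_l-\tilde M_l)^2|z_l|^{-2}dz_l\wedge d\bar z_l\wedge\chi\Omega$. In such a
term we may replace the coefficient of $\chi\Omega$ by its value at $z_l=0$,
because the error is again dominated by $|z_l|^{-1}$. Put
$z_l=e^{-y+\ai\vartheta}$. Up to $O(1)$, the contribution of the chart to
$\cD(u-\tilde u)$ is then
\begin{equation}\label{loc}
\sum_l\int_{\{z_l=0\}}\Bigl(\int_0^{2\pi}\!\!\int_0^\infty
(M_l-\tilde M_l)^2\,dy\,\frac{d\vartheta}{2\pi}\Bigr)\chi\Omega .
\end{equation}

Fix $l$, $\vartheta$ and nonzero values of the other coordinates. Set
$\ell_I(y)=a_I+\nu_{Il}y$ and $g=\min_I\ell_I$. Then
\[
\bigl|\log\bigl(e^{-2a_I}|p_I|^2_{h_0}\bigr)+2\ell_I(y)\bigr|\le K,
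\qquad K:=C\Bigl(1+\sum_{l'\ne l}\bigl|\log|z_{l'}|\bigr|\Bigr),
\]
with $C$ independent of $\lambda$. If $y$ is not a corner of $g$ and $\ell_J$
attains the minimum at $y$, then $g'(y)=\nu_{Jl}$ and
$\rho_I\le\min(1,e^{2K-2|\ell_I(y)-\ell_J(y)|})$. Hence, for almost every $y$,
\[
|M_l-g'|\le\sum_{I,J}|\nu_{Il}-\nu_{Jl}|\,
\min\bigl(1,e^{2K-2|\ell_I-\ell_J|}\bigr).
\]
Each nonzero summand has integral $2K+1$ over $y\in\mathbb R$, by the
substitution $s=\ell_I(y)-\ell_J(y)$. Thus $\int_0^\infty|M_l-g'|\,dy=O(K)$, and
likewise for $\tilde M_l-\tilde g'$. All four functions are uniformly bounded, so
\[
\int_0^\infty(M_l-\tilde M_l)^2\,dy=\int_0^\infty(g'-\tilde g')^2\,dy+O(K).
\]
The function $K$ is integrable on $\{z_l=0\}$. If this hyperplane lies in a
component $D$ of $Z$, then $g=g_{j,D}$ and $\tilde g=g_{j-1,D}$; otherwise
$g=\tilde g=0$. Substituting in \eqref{loc} and summing over the charts proves
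the claim.
\end{proof}

\section{The non-Archimedean Donaldson functional and its correction}\label{sna}

\begin{definition}\label{defna}
With $g_{j,D}$ as in \eqref{defg}, we set
\begin{align*}
\MNA(\lambda)&=2\int_{\mathbb R}
 \bigl(\mu\rk\cE'_{\le q}-\deg\cE'_{\le q}\bigr)\,dq,\\
\delta(\lambda)&=\sum_D\deg D\sum_{j=1}^r\int_0^\infty
 (g_{j,D}'-g_{j-1,D}')^2\,dy .
\end{align*}
We write $\MNA(\sigma)$ and $\delta(\sigma)$ when $\lambda$ comes from $\sigma$.
\end{definition}

For integral weights $\MNA$ is the sum in \eqref{A}, and for rational weights it
agrees with \cite[Definition 5.3]{HK}. Only strict transforms of divisors of $X$
contribute to $\delta$. Both quantities are homogeneous of degree one under
$\lambda\mapsto t\lambda$ for $t>0$; for $\delta$ this holds because $g_{j,D}(y)$
becomes $t\,g_{j,D}(y/t)$. By \eqref{refine} and summation by parts,
\begin{equation}\label{abel}
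\MNA(\lambda)=2\sum_{j=1}^{r-1}(\gamma_{j+1}-\gamma_j)(j\mu-\deg\cS_j)
=2\sum_{j=1}^r\gamma_j\int_Y\eta_j .
\end{equation}

\begin{prop}\label{van}
We have $\delta(\lambda)\ge0$, with equality if and only if every
$\cE'_{\le q}/\cE_{\le q}$ is supported in codimension at least two.
\end{prop}

\begin{proof}
Nonnegativity is clear. Fix a prime divisor $D$ that is not exceptional, and a
general point $x\in D$, which we regard as a point of $X^\circ$. Since
$g_{r,D}=0$ and $g_{j,D}(0)=0$, the contribution of $D$ vanishes if and only if
all the $g_{j,D}$ vanish. This means that
\begin{equation}\label{crit}
\text{for each $j$ there is an $I$ with $a_{j,I}=0$ and $p_{j,I}(x)\ne0$.}
\end{equation}
We show that \eqref{crit} holds if and only if $\cE_{\le q}=\cE'_{\le q}$ near
$x$ for all $q$.

Assume \eqref{crit}, and let $I=\{m_1<\dots<m_r\}$ be the set it gives for $j=0$.
Then $s_{m_1},\dots,s_{m_r}$ is a frame near $x$, and $\lambda_{m_l}=\gamma_l$ by
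\eqref{defa}. The first $r(q)$ of these sections lie in $\cE_{\le q}$ and
generate a subbundle of rank $r(q)$ near $x$. This subbundle must be
$\cE'_{\le q}$.

Conversely, assume that the two filtrations agree near $x$, and fix $j$. For each
$l>j$, the span of the vectors $s_i(x)$ with $\lambda_i\le\gamma_l$ contains the
fibre of $S_l$. We can therefore choose indices $m_{j+1},\dots,m_r$ one at a
time, with $\lambda_{m_l}\le\gamma_l$, so that the $s_{m_l}(x)$ are independent
modulo $S_j$. They form a set $I$ with $p_{j,I}(x)\ne0$ and $a_{j,I}\le0$, hence
$a_{j,I}=0$.
\end{proof}

\section{Summary of the main results}\label{smain}

\begin{thm}\label{main}
Suppose that $\cE(k)$ is globally generated. Given a metric $\hr$ on $E$ and a
basis of $H^0(\cE(k))$, there is a constant $C$ such that
\[
\bigl|\MD(h_\lambda,\hr)-\MNA(\lambda)-\delta(\lambda)\bigr|\le C
\]
for all real $\lambda_1\le\dots\le\lambda_N$.
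\end{thm}

\begin{proof}
We may take $\hr=h_0$. Apply Proposition \ref{flag} to $h_\lambda$ and insert
$\phi_j=2\gamma_j+u_j-u_{j-1}$ from Lemma \ref{cb}. The term $B(h_\lambda)$ is
bounded. So are the integrals of $u_j$ and $u_{j-1}$ against the fixed smooth
form $\eta_j$. Therefore
\[
\MD(h_\lambda,h_0)=2\sum_j\gamma_j\int_Y\eta_j+\sum_j\cD(u_j-u_{j-1})+O(1).
\]
The first term is $\MNA(\lambda)$ by \eqref{abel}, and the second is
$\delta(\lambda)+O(1)$ by Proposition \ref{dir}.
\end{proof}

Replacing $\lambda$ by $t\lambda$ gives \eqref{B}. A basis has finitely many
orderings, so one constant serves for all $\zeta$ diagonal in it. With
Proposition \ref{van}, this proves the theorem of the introduction. It also shows
that $\delta(\sigma)$ is independent of the choices made in Section \ref{sflag}.

\begin{cor}\label{cor}
The following statements hold for the rays $h_{\sigma_t}$.
\begin{enumerate}
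\item We always have $\MD(h_{\sigma_t},\hr)\ge\MNA(\sigma)t-C$. An upper bound of
the form $\MNA(\sigma)t+C$ holds if and only if the filtration $\{\cE_{\le q}\}$
is saturated in codimension one, and the same is true of \eqref{A}.
\item Let $0\ne\cF\subsetneq\cE$ be saturated, with $\cF(k)$ globally generated.
Let the weights $\lambda_i$ equal $c$ on $H^0(\cF(k))$ and $c+1$ on its
orthogonal complement. Then
\[
\MD(h_{\sigma_t},\hr)=2\rk(\cF)\bigl(\mu(\cE)-\mu(\cF)\bigr)t+O(1).
\]
\item The bundle $\cE$ is slope semistable if and only if $\MD$ is bounded below
on each ray, for every $k$ such that $\cE(k)$ is globally generated.
\item If $\cE$ is slope stable, then $\MD$ has positive slope along the ray,
unless the sections of lowest weight generate $\cE(k)$ outside codimension two.
In that case $\MD$ is bounded along the ray.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from \eqref{B} and Proposition \ref{van}. In (2) the filtration
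is $0\subset\cF\subset\cE$, so $\delta=0$. Part (3) follows from (1) and (2),
since $\MNA\ge0$ for a semistable bundle. In (4) both $\MNA$ and $\delta$ are
nonnegative. By stability, the first vanishes exactly when
$\cE'_{\le\lambda_1}=\cE$. The second then vanishes exactly when
$\cE_{\le\lambda_1}=\cE$ outside codimension two.
\end{proof}

Part (2) is the only case of the slope formula needed in \cite[Section 8]{HK}.
Since our constant depends on the eigenbasis, we do not obtain a lower bound on
the set of all Fubini--Study metrics at once.

\begin{rem}
The assumption that $\zeta$ is Hermitian, made in \cite[Section 3.1]{HK}, is
harmless. Suppose that two forms on $V$ satisfy $e^{-c}H\le H'\le e^cH$.
Diagonalising them simultaneously, we join them in unit time by a path whose
quotient metrics satisfy $-c\le h^{-1}\dot h\le c$. By \eqref{var} and
\eqref{pos}, the values of $\MD$ at the two ends differ by at most
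$2c\deg\cE(k)$. If $\zeta$ is merely diagonalisable with real eigenvalues, then
$\sigma_t^*\sigma_t$ is equivalent, uniformly in $t$, to the corresponding
diagonal form in an eigenbasis. Hence \eqref{B} holds for every algebraic
one-parameter subgroup.
\end{rem}

\section{Counterexamples to the uncorrected statements}\label{sex}

Both examples are computed directly from \eqref{var}, without Theorem
\ref{main}. We take $X=\mathbb P^1$, $L=\cO(1)$ with its standard metric, and
$k=1$.

\begin{example}[The term $\delta$ cannot be dropped]\label{ex1}
Let $\cE=\cO$, and give the sections $z,1$ of $\cE(1)$ the weights $-1,1$. The
ray of metrics on $\cO$ is
\[
h_{\sigma_t}=e^{\phi_t}=\frac{1+|z|^2}{e^{2t}|z|^2+e^{-2t}} .
\]
Since $h_{\sigma_0}=1$ is flat and $\mu=0$, integrating \eqref{var} along
$s\mapsto e^{s\phi_t}$ gives $\MD(h_{\sigma_t},1)=\cD(\phi_t)$. With $x=|z|^2$
and $b=e^{-4t}$, this equals
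\[
\frac12\int_0^\infty\Bigl(\frac1{1+x}-\frac1{b+x}\Bigr)^2x\,dx
=\frac12\,\frac{1+b}{1-b}\log\frac1b-1=2t\coth(2t)-1 .
\]
The slope is $2$. The only saturated subsheaves of $\cE$ are $0$ and $\cE$, so no
saturated filtration satisfies \eqref{A}. This contradicts the theorem in the
introduction of \cite{HK}, as well as \cite[Theorem 7.3]{HK}. Conventions about
duals play no part, because $\cD(-\phi)=\cD(\phi)$.

In Definition \ref{defna} the only contribution comes from $D=\{z=0\}$, where
$g_{0,D}(y)=\min(y,2)$. Thus $\delta=2$, as it should be. The renormalised metric
of \cite{HK} is here a constant multiple of $h_{\sigma_t}$, so the step that
fails is the upper bound in \cite[Proposition 4.8]{HK}.
\end{example}

The failure is not confined to rank one or to curves. For any $X$ and $\cE$, and
$k$ large, we can choose $s_1$ to vanish along a divisor and take
$\lambda_1<\lambda_2$. Then $\delta>0$ by Proposition \ref{van}.

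\begin{example}[The constant must depend on the eigenbasis]\label{ex2}
Let $\cE(1)=\cO(1)\oplus\cO$, so that $V=W_0\oplus\mathbb C$ with
$W_0=H^0(\cO(1))$. Fix a Hermitian form on $V$ for which this sum is orthogonal.
For a plane $W\subset V$, let $\sigma^W$ have weights $\lambda_i=-\frac12$ on $W$
and $1$ on $W^\perp$. Its generator is trace-free, with rational eigenvalues and
operator norm $1$, as required in \cite{HK}.

For $W=W_0$ the ray rescales the metrics on the two summands by $e^{-t}$ and
$e^{2t}$. Hence \eqref{var} gives
\[
\MD(h_{\sigma^{W_0}_t},h_0)=-t\bigl(1-\tfrac12\bigr)+2t\bigl(0-\tfrac12\bigr)
=-\tfrac32t .
\]
Every other plane $W$ generates a subsheaf of rank two, so $\MNA(\sigma^W)=0$. A
constant $c$ independent of $\sigma$, as in \cite[Theorem 7.2]{HK}, would give
$\MD(h_{\sigma^W_t},h_0)\ge-c$ for all $W\ne W_0$ and all $t\ge0$. Letting
$W\to W_0$ with $t$ fixed yields $-\frac32t\ge-c$ for every $t$, which is absurd.
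\end{example}

\end{document}
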